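# The transversal Hajnal–Szemerédi and Pósa–Seymour theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge3$, let $n$ be large, and let $H$ be a $K_k$-factor or the $(k-1)$-th power of a cycle on $n$ vertices. We prove that any $e(H)$ graphs on a common set of $n$ vertices, each of minimum degree at least $(1-1/k)n$, contain a copy of $H$ with exactly one edge from each graph. The bound is best possible. For large $n$, this proves a conjecture of Cheng, Han, Wang and Wang and answers a question of Gupta, Hamann, Müyesser, Parczyk and Sgueglia. We also prove the corresponding stability theorem.

## 1. Introduction

A *collection* $\mathbf G=(G_c:c\in\mathcal C)$ is a family of graphs on a common vertex set, indexed by *colours*. A copy of a graph $H$ is *transversal* if there is a bijection $\phi:E(H)\to\mathcal C$ with $e\in G_{\phi(e)}$ for every edge $e$. Write $\delta(\mathbf G)=\min_c\delta(G_c)$.

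In a single $n$-vertex graph, minimum degree $(1-1/k)n$ forces a $K_k$-factor when $k\mid n$ (Hajnal and Szemerédi [7]). For large $n$ it also forces $C_n^{k-1}$, the $(k-1)$-th power of a Hamilton cycle. This was conjectured by Pósa and Seymour and proved by Komlós, Sárközy and Szemerédi [11].

The following transversal versions were known; see the survey [16].

- For $k=2$, Joos and Kim [8] proved both statements exactly. Cheng and Staden [4] and Anastos and Chakraborti [1] proved stability results for transversal Hamilton cycles.
- For $k\ge3$, the condition $\delta(\mathbf G)\ge(1-1/k+o(1))n$ suffices. For factors this is due to Cheng, Han, Wang and Wang [3] and to Montgomery, Müyesser and Pehova [13]. For powers of cycles it is due to Gupta, Hamann, Müyesser, Parczyk and Sgueglia [6]. Chakraborti, Im, Kim and Liu [2] proved an asymptotic transversal bandwidth theorem.

The exact statement for factors was conjectured in [3], and is the closing conjecture of [4]. The exact statement for powers of cycles was posed as a problem in [6]. To our knowledge both were open for every $k\ge3$. We prove both for large $n$.

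**Theorem 1.** *For every $k\ge3$ there is $n_0$ such that the following holds. Let $\mathbf G$ be a collection of $m$ graphs on $n\ge n_0$ vertices with $\delta(\mathbf G)\ge(1-1/k)n$.*

*(a) If $k\mid n$ and $m=\frac nk\binom k2$, then $\mathbf G$ contains a transversal $K_k$-factor.*

*(b) If $m=(k-1)n$, then $\mathbf G$ contains a transversal $C_n^{k-1}$.*

The bound is sharp. Minimum degree $\lceil(1-1/k)n\rceil-1$ allows a common independent set of size $\lfloor n/k\rfloor+1$, which rules out both structures.

For Hamilton cycles, Cheng and Staden [4] found a second family of near-extremal collections, arising from parity. For $k\ge3$ we show that every near-extremal collection is close to one with a large common independent set.

**Theorem 2.** *For all $k\ge3$ and $\kappa>0$ there are $\mu>0$ and $n_0$ such that the following holds. Let $H$ be a $K_k$-factor or $C_n^{k-1}$ on $n\ge n_0$ vertices. Let $\mathbf G$ be a collection of $e(H)$ graphs on $n$ vertices with $\delta(\mathbf G)\ge(1-1/k-\mu)n$ and no transversal $H$. Then some set $A$ of $\lfloor n/k\rfloor+1$ vertices satisfies $\sum_c e(G_c[A])\le\kappa n^3$.*

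**Method.** Sections 3–5 treat collections in which no set of about $n/k$ vertices is sparse on average over the colours. Every individual graph may still be extremal, so the slack needed for absorption must come from mixing colours. Lemma 9 obtains it from a linear program over vertices and colours together. Section 6 treats the remaining collections by encoding the required balancing in a cyclic word.

Several ideas come from earlier work:

- the split into extremal and non-extremal cases [11];
- vertex absorption [14], and colour absorption with the graph of frequently occurring pairs [13];
- testing a dual solution against greedily chosen cliques [10];
- blowing up a bounded random sample [12];
- the swapping argument of Sauer and Spencer [15].

The proof uses neither the regularity lemma nor the uncoloured theorems.

## 2. Preliminaries

We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$. The number of vertices is always large in terms of all constants, and we omit immaterial roundings. **A vertex counts as a non-neighbour of itself.**

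Arrange *positions* $1,\dots,n$ in a cycle. Two distinct positions are *close* if their cyclic distance is less than $k$. Let $H_2=C_n^{k-1}$ be the graph of close pairs. If $k\mid n$, let $H_1$ be the union of the cliques on $\{ik+1,\dots,ik+k\}$. Then $H_\lambda$ is $\lambda(k-1)$-regular. Our task is to place the vertices on the positions and colour the edges of $H_\lambda$ with distinct colours, where a pair may receive colour $c$ only if it lies in $G_c$.

A *$q$-path* is a sequence of distinct vertices in which any two at distance less than $q$ are adjacent.

The *weight* $w(u,v)$ is the proportion of colours $c$ with $uv\in G_c$. In particular $w(v,v)=0$. Define $w(v,X)$ and $w(X,Y)$ by summation, and let $w(X)$ be the total weight of the unordered pairs in $X$. Let $\Gamma_\alpha$ be the graph of pairs of weight at least $\alpha$.

**Definition.** For $q\ge1$, a collection on $N$ vertices is *$(q,\mu,\gamma)$-robust* if:

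- **(R1)** in each colour, each vertex has at most $(1/q+\mu)N$ non-neighbours;
- **(R2)** $w(Z)\ge\gamma N^2$ whenever $|Z|\ge(1/q-\gamma)N$;
- **(R3)** if $q=2$, then $w(X,Y)\ge\gamma N^2$ for all disjoint $X,Y$ of size at least $(1/2-\gamma)N$.

A graph is regarded as a collection with one colour. We always take $0<\mu\ll\gamma\ll1/q$.

If $\mathbf G$ is $(q,\mu,\gamma)$-robust and $\alpha\ll\gamma$, then each of the following is $(q,\mu+3\alpha,\gamma/2)$-robust:

- the result of deleting at most an $\alpha$-proportion of the vertices and of the colours;
- any subcollection whose weights are all within $\alpha$ of $w$;
- the graph $\Gamma_\alpha$.

Indeed, in each case no weight falls by more than $\alpha$, and the bound on the proportion of non-neighbours grows by a factor of at most $1/(1-\alpha)$. Also, by Chernoff's bound, passing to a random set of linearly many colours changes all weights by $o(1)$ with high probability. We use these facts without further comment.

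The next lemma is the standard counting form of a theorem of Erdős [5]. It follows by applying Jensen's inequality once in each coordinate.

**Lemma 3.** *For all $u,t_1,\dots,t_u$ and $\zeta>0$ there is $\zeta'>0$ such that the following holds. Let $\Omega_1,\dots,\Omega_u$ be large sets and let $\mathcal T\subseteq\prod\Omega_i$ have density at least $\zeta$. Then at least a $\zeta'$-proportion of the boxes $\prod U_i$ with $U_i\subseteq\Omega_i$ and $|U_i|=t_i$ are contained in $\mathcal T$.*

**Lemma 4.** *Let $\beta\ll\zeta,1/u,1/K$ and $|\Omega|\le KN$. Suppose we are given at most $N^K$ families, each consisting of at least $\zeta N^u$ tuples of $u$ distinct elements of $\Omega$. Then their union contains a set of at most $\beta N$ pairwise disjoint tuples that includes at least $\beta^2N$ members of each family.*

*Proof.* Sample $\beta N$ tuples independently and uniformly from $\Omega^u$. With high probability, each family is hit at least $\zeta K^{-u}\beta N/2$ times. Since $|\Omega|\ge\zeta N$, the expected number of intersecting pairs is at most $u^2\beta^2N/\zeta$. With probability at least $1/2$ there are at most twice that many. Delete all tuples in intersecting pairs and all tuples that lie in no family. ∎

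**Theorem 5** (Kahn [9]). *For all $u$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds. If $f$ is a fractional matching of a $u$-uniform hypergraph with $\sum_{e\ni x,y}f(e)\le\delta$ for all $x\ne y$, then the hypergraph has a matching of size at least $(1-\varepsilon)\sum_ef(e)$.*

## 3. Connecting in robust graphs

In this section $\Gamma$ is a $(q,\mu,\gamma)$-robust graph on $N$ vertices. Implicit constants do not depend on $\mu$.

**Lemma 6.** *Let $1\le j\le q$ and fix $\ell$. Every set $Z$ with $|Z|\ge(j/q-\gamma/2)N$ contains $\Omega(N^\ell)$ $(j+1)$-paths on $\ell$ vertices.*

*Proof.* Choose a $(j-1)$-clique in $Z$ greedily. It has at least $(1/q-\gamma)N$ common neighbours in $Z$, and these span at least $\gamma N^2$ edges. So $Z$ contains $\Omega(N^{j+1})$ ordered $(j+1)$-cliques.

By Lemma 3, $Z$ contains $\Omega(N^{(j+1)\ell})$ complete $(j+1)$-partite graphs with parts of size $\ell$. Each contains a path of the required kind, obtained by visiting the parts cyclically. Each path lies in $O(N^{(j+1)\ell-\ell})$ of them. ∎

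**Lemma 7.** *Let $q\ge3$ and let $F$ be a graph on $h\ge q$ vertices such that*

1. *every vertex has at most $\Delta:=(1/q+1/(2q^2))h$ non-neighbours;*
2. *the common neighbourhood of any $q-1$ vertices contains an edge.*

*Then any two ordered $q$-cliques are joined by a sequence of ordered $q$-cliques in which consecutive terms differ in one coordinate.*

*Proof.* Any $q-1$ or fewer vertices have at least $h-(q-1)\Delta>\Delta/2$ common neighbours. In particular, every clique with fewer than $q$ vertices extends to a $q$-clique.

The *link* of a clique $S$ is the graph induced on its common neighbourhood. If $|S|\le q-3$, the link is connected, since any two of its vertices have a common neighbour in it. If $|S|=q-2$, each component of the link has more than $\Delta/2$ vertices. We first show:

$(\ast)$ If $T+z+u$ is a $(q-1)$-clique, then the links of $T+z$ and $T+u$ are not both disconnected.

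Suppose they are. Let $Y$ be a component of the first link not containing $u$, and let $Y'$ be a component of the second not containing $z$. The vertex $u$ is adjacent to all of $Y'$ and none of $Y$, so these sets are disjoint. A common neighbour of $T+z+u$ has no neighbour in $Y\cup Y'$. Since $|Y\cup Y'|>\Delta$, this contradicts condition 1.

Consider the equivalence relation on unordered $q$-cliques generated by sharing $q-1$ vertices. We show by downward induction on $|S|$ that all $q$-cliques containing a given clique $S$ are equivalent. This is trivial for $|S|=q-1$. If $|S|\le q-2$ and the link of $S$ is connected, it follows from the statement for the cliques $S+u$, by walking along edges of the link.

Otherwise $|S|=q-2\ge1$. Write $S=T+z$ and take distinct $u,v$ in its link. By $(\ast)$, the links of $T+u$ and $T+v$ are connected, so the statement holds for these two cliques. Take an edge $z'z''$ in the common neighbourhood of $T+u+v$. The cliques $T+u+z'+z''$ and $T+v+z'+z''$ are equivalent. Hence the $q$-cliques containing $S+u$ are equivalent to those containing $S+v$, which completes the induction.

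Taking $S=\emptyset$, all $q$-cliques are equivalent. Finally, $F$ contains a $K_{q+1}$ by condition 2. Within it, any two coordinates of an ordered $q$-clique can be transposed in three steps using the spare vertex. ∎

Let $a,b$ be disjoint $(q-1)$-tuples of distinct vertices, not necessarily cliques. A *connector* from $a$ to $b$ is a sequence $P$ of further distinct vertices such that, in $aPb$, every pair at distance less than $q$ with a member in $P$ is an edge of $\Gamma$.

**Lemma 8.** *For $q\ge2$ there are $\zeta>0$ and a positive multiple $L$ of $q$, depending only on $q$ and $\gamma$, such that any such $a,b$ have at least $\zeta N^L$ connectors with $L$ vertices.*

*Proof.* For $q=2$ take $L=2$. We need $\Omega(N^2)$ edges from $X=N(a)$ to $Y=N(b)$. If $|X\cap Y|\le\gamma N/2$, apply (R3) to $X\setminus Y$ and $Y\setminus X$. If $|X\cap Y|\ge(1/2-\gamma)N$, apply (R2). Otherwise $|X\cup Y|\ge(1/2+\gamma-2\mu)N$, so each of the more than $\gamma N/2$ vertices of $X\cap Y$ has at least $(\gamma-3\mu)N$ neighbours in $X\cup Y$.

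Now let $q\ge3$. Let $\mathcal A$ be the set of $q$-tuples obtained by extending $a$ forwards by $q$ new vertices outside $b$, each adjacent to the preceding $q-1$. Define $\mathcal B$ by extending $b$ backwards in the same way. By (R1), both sets have size at least $(N/2q)^q$.

Sample vertices $v_1,\dots,v_h$ independently and uniformly, where $h$ is a large constant. With probability at least $(2q)^{-2q}$, the first $q$ form a member of $\mathcal A$ and the next $q$ form a member of $\mathcal B$.

The sample violates condition 1 of Lemma 7 with probability at most $he^{-\Omega(h)}$. The common neighbourhood in $\Gamma$ of any $q-1$ vertices spans at least $\gamma N^2$ edges. Splitting the other sampled vertices into pairs shows that condition 2 fails with probability at most $h^{q-1}(1-2\gamma)^{(h-q)/2}$.

So for some $h=h(q,\gamma)$, a positive proportion of $h$-tuples consist of distinct vertices outside $a,b$ and have all these properties. A positive proportion of those induce the same labelled graph $F$ on $[h]$. Put $M=h^q$. By Lemma 3, there are $\Omega(N^{hM})$ boxes $U_1\times\dots\times U_h$ of such tuples with all $|U_i|=M$.

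By Lemma 7, allowing repetitions, $F$ has ordered $q$-cliques
$$K^1=(1,\dots,q),\quad K^2,\quad\dots,\quad K^M=(q+1,\dots,2q)$$
with consecutive terms differing in at most one coordinate. In their concatenation, any two entries at distance less than $q$ are distinct vertices of one of these cliques. Replace the occurrences of each $i$ by distinct vertices of $U_i$. The result is a connector with $L=qM$ vertices. Each connector lies in $O(N^{hM-L})$ boxes, so the lemma follows. ∎

## 4. An almost perfect cover

Fix $q\ge2$ and $\lambda\in\{1,2\}$. A *$t$-block* consists of disjoint vertex sets $U_1,\dots,U_q$ of size $t$ and disjoint colour sets $C_1,\dots,C_{q-1}$ with $|C_i|=\lambda(q-i)t$, such that
$$uv\in G_c\quad\text{whenever } i<j,\ u\in U_i,\ v\in U_j,\ c\in C_i .$$
Blocks are *disjoint* if they share no vertex and no colour.

**Lemma 9.** *Let $\mu\ll\gamma\ll1/q$. For all $t$ and $\varepsilon>0$ and all large $N$, every $(q,\mu,\gamma)$-robust collection on $N$ vertices with at least $\lambda(q-1)N/2$ colours has disjoint $t$-blocks covering all but $\varepsilon N$ vertices.*

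It is important that $\varepsilon$ may be much smaller than $\mu$.

*Proof.* We may assume $\varepsilon\le\mu$, and it suffices to cover $(1-\varepsilon)^4N$ vertices. Passing to a random set of colours and halving $\gamma$, we may also assume $|\mathcal C|=\lceil\lambda(q-1)N/2\rceil$.

Regard blocks as edges of size $u=qt+\lambda t\binom q2$ on $V\cup\mathcal C$. Let $D$ be a large constant. Let $\nu$ be the maximum size of a fractional matching that gives each block weight at most $DN^{1-u}$. Such a fractional matching gives any two elements joint weight $O(1/N)$. So by Theorem 5 it suffices to prove
$$\nu\ge(1-\varepsilon)^3\frac N{qt}.\tag{1}$$

By linear programming duality, there are nonnegative weights $x$ on $V$, $y$ on $\mathcal C$ and $z$ on blocks such that $x(e)+y(e)+z_e\ge1$ for every block $e$, and
$$\nu=x(V)+y(\mathcal C)+DN^{1-u}\sum_ez_e .$$
As $\nu\le N$, at most $N^u/(\varepsilon D)$ blocks have $x(e)+y(e)<1-\varepsilon$.

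*Few cliques are cheap.* For $\mathbf c=(c_1,\dots,c_{q-1})\in\mathcal C^{q-1}$, a *$\mathbf c$-clique* is a tuple $\mathbf v=(v_1,\dots,v_q)$ with $v_iv_j\in G_{c_i}$ for all $i<j$. Its *cost* is
$$\sum_i x(v_i)+\lambda\sum_i(q-i)y(c_i).$$
Call it *cheap* if its cost is less than $(1-\varepsilon)/t$.

For a block $e$, the quantity $x(e)+y(e)$ is $t$ times the average cost over the box $\prod C_i\times\prod U_i$. Suppose the cheap pairs $(\mathbf c,\mathbf v)$ have density at least $\varepsilon^{q+1}$ in $\mathcal C^{q-1}\times V^q$. Almost all boxes have disjoint parts, so Lemma 3 gives $\Omega(N^u)$ blocks with $x(e)+y(e)<1-\varepsilon$. The implicit constant is independent of $D$, which is a contradiction for large $D$. Therefore:

$(\dagger)$ All but an $\varepsilon$-proportion of the vectors $\mathbf c$ have fewer than $(\varepsilon N)^q$ cheap $\mathbf c$-cliques.

*Many cliques have small $x$-weight.* Let $V_b$ consist of the $\lceil bN\rceil$ vertices of smallest $x$-weight, and let $x[b]$ be the largest weight in $V_b$. Put
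$$b_i=(i-1)(1/q+\mu)+\varepsilon\quad(1\le i\le q),\qquad p_j=j/q-\gamma/2\quad(1\le j<q).$$
Then $b_j<p_j<b_{j+1}$. Let $b^0=(b_1,\dots,b_q)$. For $1\le j<q$, obtain $b^j$ from $b^0$ by replacing both $b_j$ and $b_{j+1}$ by $p_j$. A clique has *type $j$* if $v_i\in V_{b^j_i}$ for all $i$.

By (R1), any $v_1,\dots,v_{i-1}$ leave at least $\varepsilon N$ choices for $v_i\in V_{b_i}$. So every $\mathbf c$ has at least $(\varepsilon N)^q$ cliques of type $0$.

Let $j\ge1$ and fix $c_1,\dots,c_{j-1}$. For each greedy choice of $v_1,\dots,v_{j-1}$, the set
$$Z=V_{p_j}\cap\bigcap_{i<j}N_{G_{c_i}}(v_i)$$
has size at least $(1/q-\gamma)N$ and does not depend on $c_j$. By (R2), the average of $e(G_{c_j}[Z])$ over $c_j$ is at least $\gamma N^2$. Hence, for at least a $\gamma$-proportion of the colours $c_j$, its average over the choices of $v_1,\dots,v_{j-1}$ is at least $\gamma N^2/2$. Take $v_jv_{j+1}$ to be an edge of $G_{c_j}[Z]$ and finish greedily. This shows that at least a $\gamma$-proportion of all $\mathbf c$ have at least $\gamma\varepsilon^{q-2}N^q\ge(\varepsilon N)^q$ cliques of type $j$.

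We can therefore assign to each $\mathbf c$ a type in which it has at least $(\varepsilon N)^q$ cliques, so that the proportion $\pi_j$ assigned type $j$ lies in $[\gamma/(2q),\gamma/q]$ for every $j\ge1$. The remaining proportion $\pi_0$ is assigned type $0$.

By $(\dagger)$, all but an $\varepsilon$-proportion of the vectors have a clique of their assigned type that is not cheap. Averaging over $\mathbf c$, and using $\lambda\binom q2/|\mathcal C|\le q/N$, we get
$$\frac{(1-\varepsilon)^2}{t}\le\sum_{j=0}^{q-1}\pi_j\sum_{i=1}^qx[b_i^j]+\frac qN\,y(\mathcal C).\tag{2}$$

*Bounding the double sum.* Let $g(p)=\sum_j\pi_j\,|\{i:b^j_i\le p\}|$. Then:

- on $[b_j,p_j)$ we have $g(p)=j-\pi_j\ge qp_j$;
- on $[p_j,b_{j+1})$ we have $g(p)=j+\pi_j\ge qb_{j+1}$, because $\varepsilon\le\mu\ll\gamma$;
- on $[b_q,1]$ we have $g(p)=q$.

Thus $g(p)\ge qp$ on $[\varepsilon,1]$, and so $q-g(p)\le q(1-p)/(1-\varepsilon)$ on all of $[0,1]$.

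Write $x[b]=\sum_{l=0}^{N-1}a_l\mathbf 1[b>l/N]$ with $a_l\ge0$. Then $x(V)=\sum_la_l(N-l)$, and the double sum in (2) equals
$$\sum_la_l\bigl(q-g(l/N)\bigr)\le\frac{q\,x(V)}{(1-\varepsilon)N}.$$
Since $\nu\ge x(V)+y(\mathcal C)$, inequality (2) now gives (1). ∎

We *list* the vertices of a block by visiting its parts cyclically, in the order $U_1,\dots,U_q,U_1,\dots,U_q,\dots$.

**Observation 10.** *Suppose a block is placed so that any two of its vertices in close positions are at distance less than $q$ in its list. Then the edges of $H_\lambda$ inside the block can be given distinct colours of the block.*

*Proof.* No two vertices of the same part are close. So each vertex of $U_i$ has at most $\lambda$ neighbours in $H_\lambda$ in each other part. Hence at most $\lambda(q-i)t$ edges join $U_i$ to later parts. Colour them from $C_i$. ∎

## 5. Robust collections

**Proposition 11.** *Let $q\ge2$, $\mu\ll\gamma\ll1/q$ and $\varepsilon>0$. Let a collection $\mathbf G$ and a graph $\Gamma$ on the same $N$ vertices both be $(q,\mu,\gamma)$-robust. Suppose $\mathbf G$ has at least $\lambda(q-1)(N-2q)/2$ colours. Let $a,b$ be disjoint $(q-1)$-tuples. Then there are an ordering of all the vertices, starting with $a$ and ending with $b$, and disjoint blocks avoiding $a$ and $b$, such that:*

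1. *the blocks cover all but $\varepsilon N$ vertices, and the list of each block is an interval of the ordering;*
2. *every pair at distance less than $q$ that is not inside $a$, $b$ or a block is an edge of $\Gamma$ and has a vertex outside the blocks.*

*Proof.* Choose $1/t\ll\beta'\ll\beta\ll\varepsilon,\gamma$, and let $L$ be given by Lemma 8.

An *absorber* for $v$ is a $q$-path of $\Gamma$ on $2q-2$ vertices of $N_\Gamma(v)$ that avoids $a$ and $b$. Inserting $v$ in its middle gives another $q$-path. By Lemma 6 with $j=q-1$, every vertex has $\Omega(N^{2q-2})$ absorbers. Lemma 4 gives at most $\beta N$ disjoint absorbers, including at least $\beta^2N$ for each vertex. Use Lemma 8 greedily to join $a$ and these absorbers into one sequence $S$ that starts with $a$, avoids $b$ and has $O(\beta N)$ vertices.

Every pair of disjoint $(q-1)$-tuples still has $\Omega(N^L)$ connectors avoiding $S$ and $b$. By Lemma 4, reserve at most $\beta'N$ disjoint $L$-tuples outside $S$ and $b$, including at least $\beta'^2N$ connectors for each pair.

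Delete $S$, $b$ and the reserved vertices. By Lemma 9, disjoint $t$-blocks cover all but $\beta'N$ of the remaining vertices. There are at most $N/(qt)<\beta'^2N-1$ blocks. So we can join $S$, the lists of the blocks, and $b$ using distinct reserved connectors.

At most $(L+1)\beta'N\le\beta^2N$ vertices are left over. Insert each into a different absorber. ∎

**Theorem 12.** *Let $k\ge3$ and $\mu\ll\gamma\ll1/k$. Every $(k,\mu,\gamma)$-robust collection of $m=e(H_\lambda)$ graphs on $n$ vertices contains a transversal $H_\lambda$.*

*Proof.* Choose $\varepsilon\ll\beta\ll\alpha\ll\gamma$ with $\mu\le\alpha$, and put $\Gamma=\Gamma_\alpha$.

For a colour $c$ and an edge $f\in\Gamma$, consider the triples $(c',u,v)$ with
$$f\in G_{c'}\quad\text{and}\quad uv\in G_c\cap G_{c'}.$$
Since $k\ge3$, there are at least $\alpha m\cdot n\cdot(1-2/k-2\mu)n\ge\alpha mn^2/4$ of them. By Lemma 4, there are at most $\beta n$ disjoint triples $(c_i,u_i,v_i)$, including at least $\beta^2n$ for each pair $(c,f)$.

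Greedily extend the pairs $(u_i,v_i)$ to disjoint $k$-tuples $(u_i,v_i,\dots)$ in which all pairs other than $u_iv_i$ are edges of $\Gamma$. Join these tuples by connectors into a sequence $S$ of $O(\beta n)$ vertices, and place $S$ on positions $1,\dots,|S|$. Connector lengths are multiples of $k$, so each $u_iv_i$ is an edge of $H_\lambda$. Give it colour $c_i$. Every other edge of $H_\lambda$ inside $S$ lies in at least $\alpha m$ of the graphs, so we can colour these edges greedily with distinct new colours.

At least $\lambda(k-1)(n-|S|)/2$ colours remain. Let $a$ be the last $k-1$ vertices of $S$ and $b$ the first $k-1$. On $(V\setminus S)\cup a\cup b$, both $\Gamma$ and the collection of remaining colours are $(k,O(\alpha),\gamma/4)$-robust. Fill the remaining positions using Proposition 11, and colour the edges inside blocks by Observation 10.

At most $2k\varepsilon n\le\beta^2n$ edges of $H_\lambda$ are uncoloured, and all of them lie in $\Gamma$. Equally many colours are unused. Pair these colours with these edges. For each resulting pair $(c,f)$, choose a different index $i$ with $f\in G_{c_i}$ and $u_iv_i\in G_c$. Give $f$ colour $c_i$ and recolour $u_iv_i$ with $c$. ∎

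*Proof of Theorem 2.* Take $\mu\ll\gamma\ll\kappa,1/k$. By Theorem 12, (R2) fails for some set $Z$. Add or delete vertices to obtain a set $A$ of size $\lfloor n/k\rfloor+1$. Then $w(A)\le3\gamma n^2$, so $\sum_ce(G_c[A])\le3k\gamma n^3\le\kappa n^3$. ∎

## 6. Proof of Theorem 1

Let $H=H_\lambda$, $m=e(H)$, $r=\lfloor n/k\rfloor$ and $\bar w=1-w$. In every colour, each vertex has at most $r$ non-neighbours. Hence
$$\bar w(v,V)\le r\quad\text{for all }v.\tag{3}$$

### 6.1. The structure of the collection

Choose $\gamma_1\ll\dots\ll\gamma_{k+1}\ll1/k$. Let $s\in\{0,\dots,k\}$ be maximal such that there are disjoint $r$-sets $A_1^\circ,\dots,A_s^\circ$, each of weight at most $\gamma_sn^2$. Put $q=k-s$ and $B^\circ=V\setminus\bigcup A_i^\circ$. If $q\ge1$, every $r$-subset of $B^\circ$ has weight greater than $\gamma_{s+1}n^2$.

If $s=0$, then $\mathbf G$ is $(k,\mu,\gamma_1/10)$-robust for every $\mu>0$, and Theorem 12 applies. So assume $s\ge1$. There are three cases.

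- **Case I:** $q=0$. Put $\varepsilon=\gamma_k$ and $\gamma=\gamma_{k+1}$.
- **Case II:** $q=2$, and $B^\circ$ contains disjoint $r$-sets $X^\circ,Y^\circ$ with $w(X^\circ,Y^\circ)\le\gamma_{k-1}n^2$. Put $\varepsilon=\gamma_{k-1}$ and $\gamma=\gamma_k$.
- **Case III:** neither of these holds. Put $\varepsilon=\gamma_s$ and $\gamma=\gamma_{s+1}/10$.

Choose $\beta$ with $\varepsilon\ll\beta\ll\gamma$. Put $\xi=\varepsilon^{1/3}$ and $\Gamma=\Gamma_{\beta/2}$. Call a pair *strong* if its weight is at least $1-\sqrt\beta$. From now on, implicit constants depend only on $k$ and $\gamma$.

We define *classes* $A_1,\dots,A_s$, together with $X,Y$ in Case II and $B$ in Case III. Each class $Z$ has a *partner* $\tilde Z$. We set $\tilde X=Y$ and $\tilde Y=X$, and every other class is its own partner. Put
$$\operatorname{def}_Z(v)=w(v,\tilde Z^\circ)\quad(Z\ne B),\qquad\operatorname{def}_B(v)=\bar w(v,V\setminus B^\circ).$$
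By (3), for every class $Z$ we have
$$\bar w(v,V\setminus\tilde Z^\circ)\le\operatorname{def}_Z(v).\tag{4}$$

Let $Z=\{v:\operatorname{def}_Z(v)\le\beta n\}$. A vertex $v$ of a class $Z\ne B$ has $\bar w(v,\tilde Z^\circ)\ge r-\beta n$, so the classes are disjoint by (4). Let $E$ be the set of vertices in no class.

Call $v$ *typical* if $v\in Z^\circ$ and $\operatorname{def}_Z(v)\le\sqrt\varepsilon n$ for some class $Z$. For each class we have $\sum_{v\in Z^\circ}\operatorname{def}_Z(v)\le2k\varepsilon n^2$. For $Z=B$ this follows by summing (4) over the sets $A_i^\circ$. Hence all but $\xi n$ vertices are typical. We obtain the following properties.

**(P1)** $|E|\le\xi n$, and $|Z\triangle Z^\circ|\le\xi n$ for each class $Z$.

**(P2)** Each $v\in Z$ forms a strong pair with all but $2\sqrt\beta n$ vertices outside $\tilde Z$. If $v$ is typical, there are at most $2\xi n$ exceptions. This follows from (4) and (P1).

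**(P3)** If $v\in Z$ and $Z\ne B$, then $w(v,\tilde Z)\le2\beta n$.

**(P4)** Each $v\in E$ has at least $\beta n/3$ typical $\Gamma$-neighbours in every class $Z$.

For (P4) it suffices that $w(v,Z^\circ)\ge\beta n$. If $Z\ne B$, this holds because $v\notin\tilde Z$. If $Z=B$, then (3) gives $\bar w(v,B^\circ)\le r-\beta n$, while $|B^\circ|\ge r$.

**(P5)** In Case III, the collection induced on $B$ is $(q,O(\xi),\gamma)$-robust.

Here (R1) holds because $|B|=qr+O(\xi n)$. Each set tested in (R2) or (R3) has at least $r-2\gamma n$ vertices in $B^\circ$. Trim or extend these sets to $r$-subsets of $B^\circ$, keeping them disjoint for (R3). This adds at most $4\gamma n^2$ to the weight, and the resulting weight exceeds $10\gamma n^2$.

Finally, split the colours at random into $\mathcal C_1$ and $\mathcal C_2$ with $|\mathcal C_2|=\lfloor m/k\rfloor$, so that all weights in both subcollections are within $\varepsilon$ of $w$. Since $q\le k-1$, we have $|\mathcal C_1|\ge\lambda(q-1)n/2$.

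### 6.2. Assigning classes to positions

Let $V_0$ be $\emptyset$, $X\cup Y$ or $B$ in Cases I, II and III respectively. We construct a cyclic word of length $n$ in which each letter $i\in[s]$ occurs $|A_i|$ times, the letter $0$ occurs $|V_0|$ times, and the letter $\star$ occurs $|E|$ times.

Start with $r$ copies of the *round* $1\,2\cdots s\,0\cdots0$, which has $q$ zeros and length $k$. A *track* consists of the positions at one fixed place in every round. The numbers of letters must change by
$$d_i=|A_i|-r\quad(i\in[s]),\qquad d_0=|V_0|-qr,\qquad d_\star=|E|.$$
Each of these is $O(\xi n)$ in absolute value, and their sum is $n-kr\ge0$.

We use two kinds of *move*. Each is made in its own *site* of two consecutive rounds, and each *gains* one letter $z$.

- **Insertion of $z$.** If $z=\star$, insert a $\star$. Otherwise double one occurrence of $z$.
- **Exchange of $y$ for $z$,** where $y\notin\{z,\star\}$. If $z=\star$, replace one $y$ by $\star$. Otherwise choose a track of $y$ and a track of $z$. Read along these two tracks only, the word alternates between $y$ and $z$. Replace its subword $yzy$ in the site by $zyz$, so that it reads $\cdots y\,z\,z\,y\,z\,z\,y\cdots$.

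Around an exchange, any $k$ consecutive positions contain exactly two consecutive letters of the two-track word. Around an insertion, any $k$ consecutive letters consist of at most $k$ consecutive letters of the old word and possibly one extra $z$. So, for well separated sites:

**(W1)** A move gaining $i\in[s]$ creates at most two close pairs with both letters $i$, and these pairs are disjoint. No other close pair has two equal letters from $[s]$.

**(W2)** Any $k$ consecutive positions contain at most $q$ zeros, unless they meet a site gaining $0$. In that case they contain at most $q+1$.

Any integer vector $d$ with nonnegative sum and $d_\star\ge0$ is realised by moves that gain each letter $z$ exactly $\max(d_z,0)$ times. To see this, cancel the negative entries by exchanges and then use insertions. If $k\mid n$, there are no insertions, and we take the rounds to be the cliques of $H_1$.

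The *zone* of a site consists of the site and two rounds on either side. We place the zones one after another, with $g$ rounds between consecutive zones. In Case III with $q\ge2$ we take $g=L/q$, where $L$ is the connector length given by Lemma 8 for $\Gamma[B]$. Otherwise we take $g=1$. If no move is needed, we create one zone with no move. The zones and the gaps between them occupy $O(\xi n)$ positions.

This defines the word in Cases I and III. In Case II we must also label each zero as $X$ or $Y$.

**Case II(a): $\max(|X|,|Y|)\ge r$.** Use the word above. Label an interval of $|X|$ consecutive zeros, far from all zones, by $X$. Label the other zeros by $Y$. Away from the zones, each zero is close only to the previous zero and the next zero. So there are exactly two close $X$–$Y$ pairs, and they are far from each other and from all zones.

**Case II(b): $|X|,|Y|\le r-1$.** Now $d_0\le-2$. So either $d_\star\ge2$, in which case put $z=\star$, or $d_i>0$ for some $i\in[s]$, in which case put $z=i$. We make two exchanges of $0$ for $z$, and realise the remaining change in the letter counts as above.

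Write $\omega=1\cdots s$. If $z=i$, let $\omega'$ be $\omega$ with $i$ replaced by $0$. Each of the two exchanges can be made in either of the following versions. We show the site and the $\omega$ that follows it.
$$\begin{array}{lll}
z=\star:&\underline{\omega\,\star}\,0\;\omega\,0\,0\;\omega,&\omega\,0\,\underline{\star\;\omega}\,0\,0\;\omega;\\[3pt]
z=i:&\underline{\omega\,i}\,0\;\omega'\,i\,0\;\omega,&\omega\,0\,i\;\omega'\,0\,\underline{i\;\omega}.
\end{array}$$
Each underlined run has $k-1$ nonzero letters, so no close pair of zeros straddles it. In each row, the number of displayed zeros before the run is even in one version and odd in the other.

Put the first of these two sites after all the other sites, and put the second about $r/2$ rounds later. Shifting the second site by one round changes the number of zeros between the two runs by two. Changing its version changes the parity. So we can arrange that exactly $|X|$ zeros lie between the runs. Label these by $X$ and the others by $Y$. There is then no close $X$–$Y$ pair.

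In all cases, each class and the set $E$ now have the right number of positions. Every close pair of positions is of exactly one of the following kinds:

- *special:* an $A_i$–$A_i$ pair or an $X$–$Y$ pair;
- *exceptional:* a pair containing a $\star$;
- *internal:* a $B$–$B$ pair;
- *ordinary:* a pair with classes $Z,W$ such that $W\ne\tilde Z$.

The special pairs are disjoint. The class $A_i$ has at most $4d_i$ of them if $d_i>0$, and none otherwise.

### 6.3. Placing the vertices

**Step 1: special pairs and $E$.** Place $E$ on the $\star$-positions arbitrarily. We fill the special pairs greedily with disjoint edges that have distinct colours from $\mathcal C_2$. At least $m/(2k)$ colours of $\mathcal C_2$ are unused throughout.

If $d_i>0$, every $G_c[A_i]$ has minimum degree at least $d_i$. So the unused colours supply at least $md_ir/(4k)$ coloured edges in $A_i$. By (P3), at most $8d_i\cdot2\beta nm$ of them meet previously chosen vertices. Hence a choice is always available.

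In Case II(a), suppose by symmetry that $|Y|\ge r$. Each vertex of $X$ has at most $r-1$ non-neighbours other than itself, so it has a neighbour in $Y$ in every colour. The unused colours therefore supply at least $m|X|/(2k)$ coloured $X$–$Y$ edges. By (P3), at most $4\beta nm$ of them meet the first edge chosen, so we can choose a second.

**Step 2: the class $B$ (Case III only).** The graph $\Gamma[B]$ is $(q,O(\beta),\gamma/2)$-robust. Each zone has between $4q$ and $6q+1$ $B$-positions. We fill these zone by zone with unused vertices of $B$, using $O(\xi n)$ vertices in total.

- If the zone contains a vertex $v\in E$, use a $q$-path of $\Gamma$ consisting of typical $\Gamma$-neighbours of $v$. For $q=1$ this exists by (P4). For $q\ge2$ it exists by Lemma 6 with $j=q-1$, since $v$ has at most $r/(1-\beta/2)$ non-neighbours in $\Gamma$ by (3).
- Otherwise, use a $(q+1)$-path of $\Gamma$ whose vertices form strong pairs with the at most four vertices already placed in the zone. This exists by (P2) and Lemma 6 with $j=q$.

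If $q=1$, fill the other $B$-positions arbitrarily.

If $q\ge2$, fill the $L$ $B$-positions in each gap between consecutive zones with a connector on unused vertices. This produces one sequence of $O(\xi n)$ vertices. Let $a$ and $b$ be its last and first $q-1$ vertices. Apply Proposition 11 to the unused vertices of $B$ together with $a$ and $b$, using the colours $\mathcal C_1$, the graph $\Gamma$, and $\xi$ in place of $\varepsilon$. The resulting ordering fills the remaining $B$-positions.

By (W2), an internal pair either has distance less than $q$ in the cyclic order of the $B$-positions, or has distance $q$ and lies in a zone filled with a $(q+1)$-path. Therefore every internal pair that is not inside a block is an edge of $\Gamma$, and there are $O(\xi n)$ such pairs. The blocks lie outside the zones, so they satisfy the hypothesis of Observation 10. Every ordinary pair filled so far is strong.

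**Step 3: positions close to a $\star$.** Consider an empty position $p$ close to the position of some $v\in E$. Every other filled position close to $p$ lies in the same zone, holds a typical vertex, and forms an ordinary pair with $p$.

Fill $p$ with an unused typical $\Gamma$-neighbour of $v$ in the correct class that makes all these ordinary pairs strong. By (P2) and (P4), there are at least $\beta n/3-O(\xi n)>0$ choices. Once all such positions are filled, every exceptional pair is an edge of $\Gamma$.

**Step 4: the remaining positions.** Call these positions *free*. Each class other than $B$ has $r-O(\xi n)$ free positions, and every close pair containing a free position is ordinary.

Fill the free positions with the unused vertices, respecting classes. A swap of the vertices in two non-close free positions $p,p'$ of the same class is *safe* if afterwards all close pairs containing $p$ or $p'$ are strong. For any filling:

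$(\ddagger)$ For each free $p$, all but $10k\sqrt\beta n$ free positions $p'$ of its class give a safe swap.

Indeed, by (P2), the fewer than $2k$ vertices close to $p$ exclude at most $4k\sqrt\beta n$ positions $p'$. The vertex at $p$ forms non-strong pairs with at most $2\sqrt\beta n$ vertices outside its partner class, and each of those is close to fewer than $2k$ positions. Finally, fewer than $2k$ positions are equal or close to $p$.

Choose a filling with the fewest non-strong ordinary pairs. Any such pair contains a free position, and a safe swap there would reduce their number. So all ordinary pairs are strong.

**Step 5: making every colour available.** Let $\mathcal P$ be the set of $A_1$-positions outside the zones. They are free and pairwise non-close, and $|\mathcal P|=r-O(\xi n)$. For $p\in\mathcal P$, let $Q_p$ be the set of the other $k-1$ vertices in its round. Each of these is joined to position $p$ by an ordinary edge of $H$. Since $k\ge3$, we have $|\bigcup_pQ_p|\ge3r/2$.

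Fix a colour $c$. For each $p'\in\mathcal P$, the vertex at $p'$ has at least $r/2$ $G_c$-neighbours in $\bigcup_pQ_p$. So it has a $G_c$-neighbour in $Q_p$ for at least $r/(2k)$ positions $p$. By $(\ddagger)$, at least $r^2/(4k)$ ordered pairs $(p,p')$ give a safe swap after which some ordinary edge of $H$ at $p$ lies in $G_c$.

By Lemma 4, there is a set of disjoint safe swaps that includes at least $\eta n$ such pairs for every colour, where $\eta>0$ depends only on $k$. Perform all of them. They do not interfere, since no two positions of $\mathcal P$ are close. Now all ordinary pairs are still strong, and every $G_c$ contains at least $\eta n>\sqrt\beta\,m$ ordinary edges of $H$.

### 6.4. Colouring the edges

Give the special pairs that are edges of $H$ their colours from Step 1. Colour the edges inside blocks from $\mathcal C_1$ by Observation 10.

The other non-ordinary edges of $H$ number $O(\xi n)$, and all lie in $\Gamma$. Each therefore lies in at least $(\beta/2-\varepsilon)|\mathcal C_2|$ graphs of $\mathcal C_2$. Since $\xi\ll\beta$, we can colour them greedily with distinct unused colours from $\mathcal C_2$.

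It remains to match the ordinary edges of $H$ with the unused colours. These two sets have the same size, say $M$. Every ordinary edge is strong, so it is missing from at most $\sqrt\beta\,m$ graphs. Hall's condition therefore holds for every set of at most $M-\sqrt\beta\,m$ ordinary edges. By Step 5, any larger set contains an edge of every $G_c$, so Hall's condition holds for it too.

The resulting perfect matching completes a transversal copy of $H$. Taking $\lambda=1$ proves Theorem 1(a), and taking $\lambda=2$ proves Theorem 1(b). ∎

## References

1. M. Anastos and D. Chakraborti, *Robust Hamiltonicity in families of Dirac graphs*, arXiv preprint (2023).
2. D. Chakraborti, S. Im, J. Kim and H. Liu, *A bandwidth theorem for graph transversals*, arXiv preprint (2023).
3. Y. Cheng, J. Han, B. Wang and G. Wang, *Rainbow spanning structures in graph and hypergraph systems*, Forum Math. Sigma 11 (2023).
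4. Y. Cheng and K. Staden, *Stability of transversal Hamilton cycles and paths*, arXiv:2403.09913.
5. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964).
6. P. Gupta, F. Hamann, A. Müyesser, O. Parczyk and A. Sgueglia, *A general approach to transversal versions of Dirac-type theorems*, Bull. Lond. Math. Soc. 55 (2023); arXiv:2209.09289.
7. A. Hajnal and E. Szemerédi, *Proof of a conjecture of P. Erdős*, in Combinatorial Theory and its Applications II (1970).
8. F. Joos and J. Kim, *On a rainbow version of Dirac's theorem*, Bull. Lond. Math. Soc. 52 (2020).
9. J. Kahn, *A linear programming perspective on the Frankl–Rödl–Pippenger theorem*, Random Structures Algorithms 8 (1996).
10. P. Keevash and R. Mycroft, *A geometric theory for hypergraph matching*, Mem. Amer. Math. Soc. 233 (2015).
11. J. Komlós, G. N. Sárközy and E. Szemerédi, *Proof of the Seymour conjecture for large graphs*, Ann. Comb. 2 (1998).
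12. R. Lang, *Tiling dense hypergraphs*, arXiv preprint (2023).
13. R. Montgomery, A. Müyesser and Y. Pehova, *Transversal factors and spanning trees*, Adv. Comb. (2022); arXiv:2107.04629.
14. V. Rödl, A. Ruciński and E. Szemerédi, *A Dirac-type theorem for 3-uniform hypergraphs*, Combin. Probab. Comput. 15 (2006).
15. N. Sauer and J. Spencer, *Edge disjoint placement of graphs*, J. Combin. Theory Ser. B 25 (1978).
16. W. Sun, G. Wang and L. Wei, *Transversal structures in graph systems: a survey*, arXiv:2412.01121.
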